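# Degenerate Turing bifurcations in activator-inhibitor systems: exact classification, localised patterns and break-up of the Maxwell fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a class of activator-inhibitor systems on the line that contains the Schnakenberg, Brusselator, glycolysis and root-hair models. The criticality of its Turing bifurcation has previously been determined in two asymptotic limits and for individual models. Here it is decided for all parameter values by one explicit inequality. The fifth-order coefficient is shown to have the sign required for localised patterns at every degenerate point of the class. Near each such point, the full system is proved to possess a circle of fronts and two branches of localised patterns of unbounded width.

Finally, outside an exceptional set of degenerate points of codimension at least one, the fronts are proved to break up: the parameter value or the periodic pattern that a front selects varies with its phase. The proof needs no Stokes constant. It rests on the irreducibility of two resonant coefficients modulo a prime.

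## 1. Introduction

Stationary localised patterns are expected wherever a Turing bifurcation on the line changes from super- to sub-critical. Suppose that a fifth-order coefficient has the right sign at such a *degenerate* point. The normal form then has a Maxwell curve, along which a circle of fronts joins the flat state to one periodic pattern [15]. Terms outside the normal form should break this circle and produce homoclinic snaking. Beck *et al.* [2] derive snaking from hypotheses on the fronts, and its width has been calculated by formal exponential asymptotics [4, 13].

Al Saadi *et al.* [1] observed this scenario numerically throughout a class of models with cubic autocatalysis. Villar-Sepúlveda and Champneys [14] gave an analytical explanation. They found the criticality under two scalings with small diffusion ratio, and exactly for the Brusselator (see also [10]). They evaluated the fifth-order coefficient at the degenerate points they had found, and attributed the break-up of the fronts to genericity. More recently, general formulae that can be evaluated at any given degenerate point were obtained in [13]. Individual localised patterns and folds in this class were established with computer assistance in [3].

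Three questions are left open by these works. Where are all the degenerate points of the class? Does each of them create localised patterns in the full system? And do the fronts break up within this particular polynomial family, about which a genericity argument says nothing? We answer the first two completely, and the third for almost all degenerate points.

The paper is organised as follows. Section 2 reduces the steady problem exactly to a scalar equation. Section 3 determines the criticality and the fifth-order signs for the whole class. Section 4 constructs the fronts and localised patterns, and Section 5 proves the break-up. Section 6 treats the named models, and Section 7 states what remains open.

## 2. Preliminaries

We consider

$$u_t=\delta^2u_{xx}+a-cu+dv+u^2v,\qquad v_t=v_{xx}+b+hu-dv-u^2v,\qquad x\in\mathbb R, \tag{2.1}$$

where $a,b,d,h\ge0$, $a+b>0$, $c>h$ and $0<\delta<1$. No parameter is assumed small.

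### 2.1. An exact reduction

Put $\kappa=c-h$, $u^*=(a+b)/\kappa$, $\Delta=d+u^{*2}$ and

$$s=\delta\sqrt{\Delta/\kappa},\qquad r=\frac{\Delta}{u^{*2}},\qquad \eta=\frac h\kappa,\qquad \vartheta=\frac b{a+b},\qquad \mu=\eta+\vartheta .$$

The quantities $s>0$, $r\ge1$, $\eta\ge0$ and $\vartheta\in[0,1]$ can be prescribed independently. The homogeneous steady state is $(u^*,v^*)$ with $v^*=\kappa u^*\mu/\Delta$. Define

$$\varepsilon=\frac{2\mu/r-\eta-(1+s)^2}{s},\qquad q=\frac\mu s-2(1+s),\qquad \tau=rs,\qquad p=(\varepsilon,q,r,\tau).$$

**Result 1 (Scalar form).** *Let primes denote derivatives with respect to $k^*x$, where $k^{*4}=\kappa\Delta/\delta^2$. The substitution*

$$u=u^*(1+rz''),\qquad v=v^*+\frac{\kappa s}{u^*}(z-sz'')$$

*identifies the steady states of (2.1) with the solutions of*

$$z''''+(2+\varepsilon)z''+z+(q+2)(z'')^2+2zz''+rz(z'')^2-\tau(z'')^3=0. \tag{2.2}$$

*The Turing bifurcation occurs at $\varepsilon=0$, and there $1\le r<2$.*

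*Proof.* Define $U$ and $z$ by $u=u^*(1+rU)$ and $v=v^*+(\kappa s/u^*)(z-sU)$. The sum of the steady equations is $\delta^2u_{xx}+v_{xx}=\kappa(u-u^*)$. Since $\delta^2k^{*2}=\kappa s$ and $k^{*2}=\Delta/s$, this says $z''=U$.

We have $d+u^2=\Delta(1+2U+rU^2)$. The first equation, divided by $\kappa su^*r$, therefore reads

$$U''-\frac{\eta+1}{s}U+\frac{\mu}{rs}(2U+rU^2)+(1+2U+rU^2)(z-sU)=0,$$

which is (2.2). The linear part has a double root at wavenumber $1$ exactly when $\varepsilon=0$. In that case $r=2\mu/(\eta+(1+s)^2)$, and $\mu\le\eta+1$ gives $r<2$. ∎

From now on $x$ denotes the rescaled variable.

### 2.2. Super-critical, sub-critical and degenerate bifurcation

The linearisation of (2.1) at wavenumber $k^*$ has determinant $-\kappa\Delta\varepsilon$. At $\varepsilon=0$ its trace is $\kappa s(1+s)(1-\delta^{-2})<0$. Hence $C_{1,1}>0$ in the amplitude equation

$$\dot A=C_{1,1}\varepsilon A+C_3A^3+C_5A^5+\cdots$$

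of [14]. The equilibria of this equation are the periodic steady states of wavenumber $k^*$, so the signs of $C_3$ and $C_5$ can be read from (2.2).

The bifurcation is sub-critical if $C_3>0$, super-critical if $C_3<0$ and degenerate if $C_3=0$. Stability of the flat state without diffusion amounts to $\delta^2<s/(2+s)$, and plays no part in the steady problem.

## 3. Computation of the normal form

At $\varepsilon=0$ the linear part of (2.2) has symbol $\mathcal L(k)=(1-k^2)^2$. The quadratic and cubic parts have the symmetric symbols

$$n_2(j,k)=(q+2)j^2k^2-j^2-k^2,\qquad n_3(j,k,l)=\tfrac r3(j^2k^2+j^2l^2+k^2l^2)+\tau j^2k^2l^2 .$$

### 3.1. Order 3

**Result 2 (Criticality).** *At every Turing bifurcation of (2.1), $C_3$ has the sign of*

$$\sigma=\tfrac19\left[\,8q^2-30q-27r(1+s)\,\right]. \tag{3.1}$$

*Proof.* Eliminate the second-order terms. The interaction of wavenumbers $j,k\approx1$ and $l\approx-1$ then has symbol

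$$T=3n_3(j,k,l)-\frac{2n_2(j+k,l)n_2(j,k)}{\mathcal L(j+k)}-\frac{2n_2(j+l,k)n_2(j,l)}{\mathcal L(j+l)}-\frac{2n_2(k+l,j)n_2(k,l)}{\mathcal L(k+l)} .$$

At $(1,1,-1)$ this equals $3(r+\tau)-\frac29q(4q+3)+4q=-\sigma$. The branch $z=2A\cos x+\cdots$ therefore satisfies $\varepsilon=-\sigma A^2+O(A^4)$. ∎

Let $\mathcal D=\{\varepsilon=\sigma=0\}$ be the set of degenerate points. It is two-dimensional. For example, it contains the interior point with $s=1/5$ and $r=6/5$, where $\eta\approx0.95$ and $\vartheta\approx0.48$.

### 3.2. Order 5

On $\mathcal D$ the periodic branch satisfies $\varepsilon=FA^4+O(A^6)$. Appendix A shows that

$$243F=220q^4-904q^3+1044q^2-72q+9r(62q^2-162q). \tag{3.2}$$

Thus $C_5$ has the sign of $-F$.

Fronts are governed by a different coefficient, because their local wavenumber depends on their amplitude. This effect is known in general [6, 11, 13], and we now evaluate it for (2.1). The derivatives $T_1=\partial_jT=\partial_kT$ and $T_2=-\partial_lT$ at $(1,1,-1)$ are

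$$T_1=4r+6\tau-\tfrac2{27}(4q^2+30q+18)+8q+4,\qquad T_2=4r+6\tau-\tfrac29q(8q+14)+8q+8 .$$

On $\mathcal D$ they reduce to

$$T_1=\frac{40q^2-24q+72}{27}-2r,\qquad T_2=\frac{216-48q}{27}-2r .$$

Set $z=\lambda^{1/2}\mathcal A(\lambda x)e^{ix}+\text{c.c.}+\cdots$, with $\varepsilon=\lambda^2\hat\varepsilon$ and $\sigma=\lambda\hat\sigma$. At order $\lambda^{5/2}$,

$$4\mathcal A''+\hat\varepsilon\mathcal A+\hat\sigma|\mathcal A|^2\mathcal A+2iT_1|\mathcal A|^2\mathcal A'-iT_2\mathcal A^2\bar{\mathcal A}'-F|\mathcal A|^4\mathcal A=0. \tag{3.3}$$

Write $\mathcal A=Re^{i\varphi}$ and

$$\Lambda=2T_1-T_2=\frac{80q^2-72}{27}-2r .$$

The imaginary part of (3.3) says that $R^2\varphi'+\Lambda R^4/16$ is constant. For solutions that decay at one end the constant vanishes, and the real part becomes

$$4R''+\hat\varepsilon R+\hat\sigma R^3-GR^5=0,\qquad G=F-\tfrac1{64}\Lambda(6T_1+5T_2). \tag{3.4}$$

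Expanding the last expression gives

$$1296\,G=640q^4-3968q^3+2688q^2-1152q+3024+r(4656q^2-8352q+1080)-891r^2. \tag{3.5}$$

**Result 3 (Fifth-order signs).** *At every degenerate Turing bifurcation of (2.1), $F>0$ and $G>0$. In particular, $C_5<0$.*

*Proof.* On $\mathcal D$ we have $8q^2-30q=27r(1+s)>27$. Hence $q<-3/4$ or $q>9/2$. Recall also that $1\le r<2$.

If $q<0$, every term containing $q$ in (3.2) and (3.5) is positive. The remaining part $3024+1080r-891r^2$ of (3.5) is positive on $[1,2]$.

If $q>9/2$, then $220q>904$, $1044q>72$ and $62q>162$, so $F>0$. Also $4656q^2-8352q+1080>57780>1782r$, so $G$ increases with $r$. At $r=1$ and $q=9/2+y$,

$$1296\,G=10017+48816y+31536y^2+7552y^3+640y^4>0 . \qquad ∎$$

**Remark.** The sign of $G$ depends on the restrictions imposed by the kinetics. For instance, (3.5) is negative at $q=3$, $r=1$.

## 4. Maxwell fronts and localised patterns

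Put $g=\sqrt{G/12}$.

**Result 4 (Birth of localised patterns).** *Let $p_0\in\mathcal D$. The following hold for all $(q,r,\tau)$ sufficiently close to their values at $p_0$ with $\sigma>0$.*

*(i) There is a smooth $2\pi$-periodic function $\varepsilon_M(\theta)$ such that, at $\varepsilon=\varepsilon_M(\theta)$, system (2.1) has a steady front of phase $\theta$ from the flat state to a periodic pattern $\Gamma_\theta$. Uniformly in $\theta$,*

$$\varepsilon_M=-\frac{3\sigma^2}{16G}+O(\sigma^3),\qquad \frac{\text{wavenumber of }\Gamma_\theta}{k^*}=1-\frac{3\Lambda\sigma}{64G}+O(\sigma^2). \tag{4.1}$$

*Moreover, $\max\varepsilon_M-\min\varepsilon_M=O(\sigma^n)$ for every $n$.*

*(ii) Two connected branches $j=0,1$ of even localised patterns bifurcate from $\varepsilon=0$. Each ends in an arc parametrised by $L\to\infty$, on which the pattern has about $L/\pi$ oscillations and*

$$\varepsilon=\varepsilon_M(j\pi-L)+O\big(\sigma^2e^{-\sigma L/(16g)}\big).$$

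*The flanks of the pattern approach the front of phase $j\pi-L$.*

The geometry follows [2, 9, 15]. Result 3 is what makes it apply at every point of $\mathcal D$.

*Proof.* **Normal form.** Fix $N\ge7$. By [8, §4.3.3], a polynomial change of coordinates, smooth in $p$, turns (2.2) into

$$A'=iA+B+iA\mathcal P,\qquad B'=iB+iB\mathcal P+A\mathcal Q,$$

up to analytic remainders of order $N$. Here

$$\mathcal P=P_0+P_1|A|^2+\cdots,\qquad \mathcal Q=Q_0+Q_1|A|^2+Q_2\operatorname{Im}(\bar AB)+Q_3|A|^4+\cdots$$

are real polynomials in $|A|^2$ and $\operatorname{Im}(\bar AB)$. Reflection in $x$ acts by $(A,B)\mapsto(\bar A,-\bar B)$. We normalise so that $z=A+\bar A+O(|B|+|A|^2)$ when $\varepsilon=0$.

Inserting the ansatz of Section 3.2 into the normal form gives formal solutions of (2.2) with arbitrary $\mathcal A(0)$ and $\mathcal A'(0)$. The resulting equation for $\mathcal A$ must therefore be (3.3). Comparison of the polar forms gives

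$$P_0=O(\varepsilon),\qquad Q_0=-\tfrac\varepsilon4+O(\varepsilon^2),\qquad Q_1=-\tfrac\sigma4+O(|\varepsilon|+\sigma^2),$$

together with $P_1=-\Lambda/16$ and $Q_3=G/4$ on $\mathcal D$.

**Scaling.** For a scale $\lambda>0$, put

$$A=\sqrt{\lambda/g}\,Re^{i\theta},\qquad B=\lambda(V+iW)A,\qquad \zeta=-\frac{\varepsilon}{4\lambda^2},\qquad \chi=\frac{\sigma}{16g\lambda},\qquad \gamma=\frac{Q_2}g .$$

With $\lambda\theta$ as time, and for bounded $\zeta$ and $\chi$, the system becomes an $O(\lambda)$ perturbation of

$$\dot R=VR,\qquad \dot V=\zeta-4\chi R^2+3R^4+\gamma R^2W-V^2+W^2,\qquad \dot W=-2VW. \tag{4.2}$$

The perturbation is $2\pi$-periodic in $\theta$ and leaves $R=0$ invariant. It is holomorphic in $(R,V,W)$, uniformly on bounded complex sets. Its $\theta$-dependent part is $O(\lambda^{(N-5)/2})$. The limit system (4.2) has the integrals

$$K=R^2W,\qquad H=R^2(V^2+W^2)-\zeta R^2+2\chi R^4-R^6-\gamma R^2K .$$

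The $\lfloor1/(2\pi\lambda)\rfloor$-th iterate of the period map is $O(\lambda)$-close, with its derivatives, to the time-one map of (4.2). Invariant manifold theory [7] therefore applies uniformly in $\lambda$.

**Fronts.** Take $\lambda=\sigma/(16g)$, so that $\chi=1$. The unstable manifold of the flat state corresponds to that of the saddle $(0,\sqrt\zeta,0)$. In (4.2) it is given by $W=0$ and $V^2=\zeta-2R^2+R^4$.

For $\zeta$ near $1$, system (4.2) also has a curve of equilibria near $(1,0,0)$, with transverse eigenvalues near $\pm2$. This curve persists as a family of periodic orbits. Indeed, by reversibility an orbit with $V=0$ at both $\theta=0$ and $\theta=\pi$ is periodic. For such an orbit, the equation $V(\pi)/(\pi\lambda)=0$ is an $O(\lambda)$ perturbation of

$$\zeta-4R^2+3R^4+\gamma R^2W+W^2=0,$$

which can be solved for $R$. The family is normally hyperbolic, and its stable set is fibred by the stable manifolds of its members.

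Work on the section $R^2=1/2$ at phase $\theta$. There the unstable manifold is a point $(V^u,W^u)$ and the stable set is a graph $V=V^s(W)$. A front exists when $V^u=V^s(W^u)$.

In the limit system this condition says that $H$ vanishes at the equilibrium with $W=0$. That value of $H$ is zero at $\zeta=1$ and has $\zeta$-derivative $-1$. The implicit function theorem gives a unique solution $\zeta=\zeta_M(\theta)=1+O(\lambda)$ near $1$.

Since $\varepsilon=-4\lambda^2\zeta$, and $\theta'=1+P_1\lambda/g+O(\lambda^2)$ on $\Gamma_\theta$, we obtain (4.1). The function $\zeta_M$ is constant if the remainders are dropped, so it varies by $O(\lambda^{(N-5)/2})$. The range of $\varepsilon_M$ does not depend on the coordinates and $N$ is arbitrary, which completes (i).

**Localised patterns.** An orbit of the unstable manifold with $V=0$ at $\theta=j\pi$ is even, and hence homoclinic.

First let $0<\zeta\le\zeta_1<1$. Rescale $R$, $V$ and $W$ by $\sqrt\zeta$, and time by $1/\sqrt\zeta$. The perturbation remains $O(\lambda)$, uniformly in $\zeta$. The limiting unstable manifold $V^2=1-2R^2+\zeta R^4$ crosses $V=0$ transversally. Its perturbed slice at $\theta=j\pi$ therefore crosses $V=0$ exactly once on its first passage. This gives a branch parametrised by $\zeta$, whose amplitude tends to zero with $\zeta$.

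Now let $\zeta$ be near $1$. The plane $V=0$ is transverse to the unstable fibres of the periodic family. By the contraction of the graph transform [7], its backward image over a phase $L$ is a graph that converges to the stable set at rate $O(e^{-\lambda L})$. The convergence is $C^1$, including in $\zeta$.

Hence, once $\lambda L$ exceeds a fixed constant, the matching condition on the section has a unique solution

$$\zeta=\zeta_M(j\pi-L)+O(e^{-\lambda L}).$$

At the start of this arc $\zeta$ is bounded away from $1$. If $\zeta_1$ is chosen close enough to $1$, uniqueness shows that the arc starts on the first branch. This proves (ii). ∎

## 5. Break-up of the Maxwell fronts

In the normal form, neither $\varepsilon_M(\theta)$ nor $\Gamma_\theta$ depends on $\theta$. If the same is true in the full system, we call the point $p=(\varepsilon_M,q,r,\tau)$ *unbroken*. Otherwise we say that the fronts are *broken*. In that case the branches of Result 4 never settle on a single front, and they fold infinitely often if $\varepsilon_M$ is non-constant.

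**Result 5 (Break-up).** *There is a relatively closed set $\mathcal E\subset\mathcal D$, of Hausdorff dimension at most one, with the following property. Every point of $\mathcal D\setminus\mathcal E$ has a neighbourhood in which the fronts are broken whenever $\sigma>0$. Near an arbitrary point of $\mathcal D$, the unbroken points have Hausdorff dimension at most two, so the fronts are broken for almost every $(q,r,\tau)$ with $\sigma>0$.*

We shall show that unbroken fronts give analytic invariant surfaces of a fixed size. These surfaces continue to complex parameter values, where resonances obstruct them. The first step is inspired by the confluence of singular points [16], and the second by Douady's use of compactness in moduli problems [5]. The use of resonances as obstructions goes back to Poincaré.

### 5.1. Analytic invariant surfaces

Treat $A,\bar A,B,\bar B$ as independent complex variables, and write $\mathbb D_\varrho=\{|A|,|\bar A|<\varrho\}$.

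**Lemma 1.** *Given $p_0\in\mathcal D$, there is $\varrho>0$ with the following properties.*

*(a) For every unbroken $p$ near $p_0$, the local unstable manifold of the origin extends to an invariant graph $(B,\bar B)=\Phi_p(A,\bar A)$. The maps $\Phi_p$ are holomorphic and uniformly bounded on $\mathbb D_{3\varrho}$.*

*(b) Let $\Phi_0$ be a limit of such maps as $p\to p_0$. Each point of its graph over the torus $|A|=|\bar A|=2\varrho$ flows, along a complex time path and within the graph, to a point over $\mathbb D_\varrho$.*

*Proof.* We use (4.2) with $\theta$ real and $R,V,W$ complex. Suppose that the limit flow, over a bounded time, carries one holomorphic graph $(V,W)(R)$ biholomorphically onto another. By Cauchy's estimates and the implicit function theorem, the perturbed flow does the same for nearby graphs, over slightly smaller domains. We use this fact repeatedly.

*Step 1: the scale of the front.* Fix a large $M$ and take $\lambda=\lambda_f=\sigma/(16g)$. The limit front lies on $V=1-R^2$, $W=0$. There the flow multiplies $R^2/(1-R^2)$ by $e^2$ per unit time.

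Thus points of $\{|R|\le M,\ \operatorname{Re}R^2\le\frac12\}$ flow backwards to $R=0$, and points of $\{|R|\le M,\ \operatorname{Re}R^2\ge\frac12\}$ flow forwards to $R=\pm1$. Both do so uniformly and within bounded sets.

Transport the local unstable manifold of the origin over a neighbourhood of the first set. Transport the local stable manifold of $\Gamma=\Gamma_\theta$ over a neighbourhood of the second, using the symmetry $(R,\theta)\mapsto(-R,\theta+\pi)$ near $R=-1$.

The two graphs overlap along two arcs, through $R=\pm1/\sqrt2$. Because $p$ is unbroken, they agree there for real $R$. They therefore agree throughout the overlap. We obtain a single invariant graph over $|R|\le M$, which tends to $(1-R^2,0)$ as $\sigma\to0$.

*Step 2: doubling the radius.* Let $\lambda_1$ be small and fixed, and consider scales $M^2\lambda_f\le\lambda\le16\lambda_1$. The system is now an $O(\epsilon)$ perturbation of (4.2) with $\zeta=\chi=0$, where $\epsilon=M^{-2}+\lambda_1$. Let $H$ and $K$ be the integrals of that limit system, which has the invariant graph $V=-R^2$, $W=0$.

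Suppose that our graph is defined over $|R|\le1$ at scale $\lambda$. Put

$$I(\lambda)=\sup\,(|H|+|K|),\qquad J(\lambda)=\sup\,(|V+R^2|+|W|),$$

with the suprema taken over $|R|\le1$ and all $\theta$. If $J$ is small, then $J\le CI$. To see this, solve for $V$ and $W$ in terms of $H$ and $K$ on $|R|=1$, and apply the maximum principle. By Step 1, $I$ and $J$ are $O(\epsilon)$ at $\lambda=M^2\lambda_f$.

On the limit graph, $R^{-2}$ increases at the constant rate $2$. Hence points with $|R|\le2$ reach $|R|\le1/\sqrt2$ in unit time, forwards if $\operatorname{Re}R^2\ge0$ and backwards if $\operatorname{Re}R^2\le0$. Along the way $|R|$ does not increase.

Transport gives graphs over star-shaped neighbourhoods of these two sets. Both agree with the original graph near $R=0$, so they combine into one graph over $|R|\le2$. During the transport, $H$ and $K$ change by $O(\epsilon)$.

Passing to the scale $4\lambda$ halves $R$, divides $K$ by $16$ and divides $H$ by $64$. Consequently

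$$I(4\lambda)\le\tfrac1{16}I(\lambda)+C\epsilon,\qquad J(4\lambda)\le C\big(J(\lambda)+\epsilon\big).$$

The second bound keeps $J(4\lambda)$ small enough for $J\le CI$ to apply again. By induction, $I$ and $J$ remain $O(\epsilon)$ up to the scale $16\lambda_1$. We adjust $M$ by a factor of at most two so that this scale is reached exactly.

*Step 3: Cauchy estimates.* Let $\varrho=\sqrt{\lambda_1/g(p_0)}$. Near the origin, the unstable manifold has a convergent expansion $B=\sum B_{jk}A^j\bar A^k$. We have shown that $B(\rho e^{i\theta},\rho e^{-i\theta})$ is holomorphic and uniformly bounded for complex $|\rho|\le\frac72\varrho$ and real $\theta$.

Taking Taylor coefficients in $\rho$ and Fourier coefficients in $\theta$ gives $|B_{jk}|\le C(\frac72\varrho)^{-j-k}$. The same holds for $\bar B$, which proves (a). Part (b) is the transport of Step 2 at the scale $\lambda_1$. ∎

Now freeze the coordinates at those of $p_0$, so that the vector field is holomorphic in $p\in\mathbb C^4$. As $p\to p_0$, the surfaces of Lemma 1 remain graphs over any slightly smaller bidisc. Let $\mathfrak B$ be the Banach space of bounded holomorphic maps $\mathbb D_\varrho\to\mathbb C^2$.

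**Lemma 2.** *Let $\Phi_0$ be as in Lemma 1. Near $(p_0,\Phi_0)$ there is a finite-dimensional complex analytic set $\mathcal Z\subset\mathbb C^4\times\mathfrak B$ that contains all nearby unbroken pairs $(p,\Phi_p)$. For every $(p,\Phi)\in\mathcal Z$, the graph of $\Phi$ is an invariant surface through the origin.*

*Proof.* Take a point of the torus in Lemma 1(b), together with its time path. For $(p,\Phi)$ near $(p_0,\Phi_0)$, flow the graph of $\Phi$ back along that path. This gives a graph near the chosen point, depending holomorphically on $(p,\Phi)$.

Cover the torus by finitely many such neighbourhoods and choose a subordinate Borel partition. The transported graphs then define a bounded function on the torus. Let $\mathcal T(p,\Phi)$ be its Cauchy integral.

The map $\mathcal T$ is holomorphic, and its values are bounded on $\mathbb D_{3\varrho/2}$. By Montel's theorem, $\partial_\Phi\mathcal T$ is compact on $\mathfrak B$. The equation $\Phi=\mathcal T(p,\Phi)$ is therefore Fredholm, and Lyapunov–Schmidt reduction identifies its solutions with a finite-dimensional analytic set.

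The condition $\Phi(0)=0$ and the invariance of the graph are further holomorphic equations, which cut out $\mathcal Z$. Each nearby $\Phi_p$ is invariant and holomorphic beyond the torus, so it satisfies all of these equations. ∎

### 5.2. Resonances

Let $n=m+1$, and suppose that $\ell=m+n\ge7$ is prime. When $2+\varepsilon=n/m+m/n$, the eigenvalues of (2.2) at the origin include $i\sqrt{n/m}$ and $-i\sqrt{m/n}$.

Suppose that an analytic invariant surface is tangent to the corresponding eigenspace. The flow on it can be linearised through degree $\ell$, since its first resonant terms have degree $\ell+1$. In linearising coordinates $(X,Y)$, put $D=nX\partial_X-mY\partial_Y$ and $y=D^2z$. Through degree $\ell$, the series $z=X+Y+\sum z_{jk}X^jY^k$ then solves

$$(D^2-m^2)(D^2-n^2)z=\mathcal N:=\alpha_1y^2+\alpha_2zy+\alpha_3zy^2+\alpha_4y^3, \tag{5.1}$$

where $\alpha=(-q-2,\ 2mn,\ -r,\ -\tau/(mn))$.

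Regard the $\alpha_i$ as independent variables of weights $1,1,2,2$. On $X^jY^k$, the operator in (5.1) acts by $(f^2-m^2)(f^2-n^2)$, where $f=nj-mk$. Modulo $\ell$ this equals $n^4((j+k)^2-1)^2$, which is non-zero for $2\le j+k\le\ell-2$. The corresponding $z_{jk}$ are therefore uniquely determined polynomials in $\alpha$, with $\ell$-integral coefficients.

The operator annihilates $X^{m-1}Y^n$ and $X^mY^{n-1}$. The surface can thus exist only if

$$\mathcal R_1:=\mathcal N_{m-1,n}=0,\qquad \mathcal R_2:=\mathcal N_{m,n-1}=0 .$$

Both polynomials are weighted homogeneous of weight $\ell-2$.

**Lemma 3.** *The polynomials $\mathcal R_1$ and $\mathcal R_2$ are irreducible over $\mathbb C$ and are not proportional. Hence their common zeros in $(q,r,\tau)\in\mathbb C^3$ form a set of dimension at most one.*

*Proof.* Modulo $\ell$ we have $D\equiv n(X\partial_X+Y\partial_Y)$ and $m^2\equiv n^2$. So $z\equiv Z(X+Y)$ through degree $\ell-2$, for a series $Z(U)=U+\cdots$ in one variable. Let $\mathcal C$ be the coefficient of $U^{\ell-1}$ in $\mathcal N(Z)$. Since $\binom{\ell-1}{k}\equiv(-1)^k$,

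$$\mathcal R_1\equiv(-1)^n\mathcal C,\qquad \mathcal R_2\equiv-\mathcal R_1. \tag{5.2}$$

Make the weight-preserving linear change of parameters

$$\mathcal N=(\beta_1y+\beta_2y^2)\,w+\beta_3y^2+\beta_4y^3,\qquad w=(D^2-m^2)z .$$

*Irreducibility.* Work over $\overline{\mathbb F}_\ell$. On the plane $\Pi=\{\beta_3=\beta_4=0\}$ the solution is $Z=U$, with $w=0$. So $\mathcal C$ vanishes on $\Pi$.

To first order in $(\beta_3,\beta_4)$, the coefficients of $w=\sum w_kU^k$ satisfy $w_0=w_1=0$ and

$$(k^2-1)w_k=\beta_1w_{k-1}+n^2\beta_2w_{k-2}+n^2\beta_3\mathbf 1_{k=2}+n^4\beta_4\mathbf 1_{k=3},\qquad 2\le k\le\ell-2 .$$

To the same order, $\mathcal C=n^2(\beta_1w_{\ell-2}+n^2\beta_2w_{\ell-3})$. There are two cases.

- If $\beta_2\ne0$, then $(w_2,w_3)$ takes every value as $(\beta_3,\beta_4)$ varies, and the later steps of the recurrence are invertible. So $(w_{\ell-3},w_{\ell-2})$ also takes every value.
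- If $\beta_2=0\ne\beta_1$, the choice $(\beta_3,\beta_4)=(1,0)$ makes every $w_k$ with $2\le k\le\ell-2$ non-zero.

In both cases $d\mathcal C\ne0$. Thus $d\mathcal C$ has no zero on $\Pi\setminus\{0\}$.

Suppose that $\mathcal C$ were a product of two non-constant factors, necessarily weighted homogeneous. One of them would vanish on $\Pi$. The other, having positive weight, would vanish at some point of $\Pi\setminus\{0\}$. At that point $d\mathcal C=0$, which is impossible.

So $\mathcal C$ is irreducible over $\overline{\mathbb F}_\ell$. By (5.2) and Gauss's lemma at a place above $\ell$, both $\mathcal R_1$ and $\mathcal R_2$ are irreducible over $\overline{\mathbb Q}$, and hence over $\mathbb C$.

*Non-proportionality.* If $\mathcal R_2=\kappa_0\mathcal R_1$ for a constant $\kappa_0$, then (5.2) forces $\kappa_0\equiv-1$. We evaluate both polynomials over $\mathbb Q$ at $\beta=(1,0,0,0)$. There

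$$(D^2-n^2)w=yw,\qquad w=(n^2-m^2)X+\cdots .$$

Hence $w=(n^2-m^2)\tilde w$, where $\tilde w$ is $\ell$-integral through degree $\ell-2$. Since $\ell$ divides $n^2-m^2$, it follows that $y\equiv n^2(X+Y)$. Therefore

$$\tilde w\equiv X\sum_{k=0}^{\ell-3}c_k(X+Y)^k,\qquad c_0=1,\qquad k(k+2)c_k=c_{k-1}.$$

The part of degree $\ell-1$ of $\mathcal N/(n^2-m^2)$ is thus congruent to a non-zero multiple of $X(X+Y)^{\ell-2}$. This gives

$$\frac{\mathcal R_2}{\mathcal R_1}\equiv\binom{\ell-2}{n-1}\Big/\binom{\ell-2}{n}\equiv-\frac n{n+1}\not\equiv-1,$$

a contradiction.

Finally, coprime weighted homogeneous polynomials remain coprime when $\alpha_2$ is set equal to $2mn$. ∎

### 5.3. Proof of Result 5

Let $\mathcal E$ be the set of points of $\mathcal D$ that are limits of unbroken points. It is relatively closed. Fix $p_0\in\mathcal E$.

By Lemma 1 and Montel's theorem, the limits $\Phi_0$ form a compact set. All unbroken pairs with $p$ near $p_0$ therefore lie in relatively compact parts of finitely many sets $\mathcal Z$ from Lemma 2. We may assume that each $\mathcal Z$ has finitely many irreducible components, all passing through its base point $(p_0,\Phi_0)$.

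For $(p,\Phi)\in\mathcal Z$, let $i\omega_1\approx i$ and $-i\omega_2\approx-i$ be the eigenvalues on the tangent plane of the surface at the origin. The ratio $\nu=\omega_1/\omega_2$ is holomorphic on $\mathcal Z$, and equals $1$ at the base point. When $\nu\ne1$, the characteristic equation gives

$$\omega_1\omega_2=1,\qquad 2+\varepsilon=\nu+1/\nu .$$

At an unbroken pair, $\nu$ is not real.

Let $\mathcal Y$ be an irreducible component that contains an unbroken pair. Then $\nu$ is non-constant on $\mathcal Y$, and hence an open map. We claim that $\dim\mathcal Y\le2$.

Write $\pi(p,\Phi)=p$. When $\nu$ is not real there are no resonances, so $p$ and the tangent plane determine the Taylor series of $\Phi$. Such pairs are isolated in their $\pi$-fibres. By the Cartan–Remmert theorem [12], the pairs that are not isolated in their fibres form an analytic subset $\mathcal Y'\subset\mathcal Y$, which is therefore proper.

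Choose $m$ large with $2m+1$ prime. By openness, the set $\{\nu=(m+1)/m\}$ meets any prescribed neighbourhood of the base point in $\mathcal Y$, and it has pure dimension $\dim\mathcal Y-1$. A component of this set that lies in $\mathcal Y'$ must be a component of $\mathcal Y'$. Near the base point, that can happen for only finitely many $m$.

So the set contains a point at which $\pi$ is locally finite, and therefore preserves dimension. Its image has $\varepsilon$ fixed and lies in $\{\mathcal R_1=\mathcal R_2=0\}$. Lemma 3 gives $\dim\mathcal Y-1\le1$, as claimed.

Near $p_0$, the unbroken points thus lie in finitely many sets $\pi(\mathcal Y)$ with $\dim\mathcal Y\le2$. Their limits on $\mathcal D$ lie in the sets $\pi(\mathcal Y\cap\{\nu=1\})$, whose sources have dimension at most one.

A holomorphic image of an analytic set of dimension $k$ is a countable union of complex manifolds of dimension at most $k$. Each of these meets $\mathbb R^4$ in a set of real dimension at most $k$. Both assertions follow. ∎

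## 6. Application to specific models

On the Turing set, $r=2\mu/(\eta+(1+s)^2)$. Substitution into (3.1) gives the following expressions, valid for every $0<\delta<1$.

| Model | $q$ | $9\sigma$ |
|---|---|---|
| Schnakenberg ($d=h=0$) | $\dfrac{(1+s)(1-3s)}{2s}$ | $\dfrac{(1+s)(18s^3+24s^2-25s+2)}{s^2}$ |
| Brusselator ($b=d=0$) | $\dfrac1s-s$ | $\dfrac{(1+s)(2+s)(8s^2-21s+4)}{s^2}$ |
| Glycolysis ($a=h=0$) | $\dfrac1s-2(1+s)$ | $\dfrac{2(16s^5+78s^4+92s^3-28s^2-27s+4)}{s^2(1+s)}$ |
| Sel'kov–Schnakenberg ($h=0$) | $\dfrac\vartheta s-2(1+s)$ | $8q^2-30q-\dfrac{54\vartheta}{1+s}$ |
| Root hair ($a=0$) | $\dfrac{\eta+1}s-2(1+s)$ | $8q^2-30q-\dfrac{54(\eta+1)(1+s)}{\eta+(1+s)^2}$ |

The Brusselator and glycolysis polynomials agree with those of [14]. The large-parameter scaling of that paper has $r\to1$ and $\vartheta\to1$. Then $q\to-s$ and $9\sigma\to8s^2+3s-27$, which recovers its codimension-two condition.

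For the Schnakenberg model, [14] deduced a degenerate point by continuity. Here $\vartheta=(1+s)^2/2$, so $0<s\le\sqrt2-1$. The cubic in the table is convex on this interval, positive at $0$ and negative at $\sqrt2-1$. There is therefore exactly one degenerate point, at $s=s_0\approx0.0879$. This number also gives a sharp form of the small-parameter result of [14].

**Result 6 (Sharp sub-critical threshold).** *Every Turing bifurcation of (2.1) with*

$$\delta^2\,\frac{(a+b)^2+d(c-h)^2}{(c-h)^3}<s_0^2$$

*is sub-critical. The constant $s_0$ cannot be increased.*

*Proof.* The condition says that $s<s_0$. At $r=1$ and $\eta=0$ we then have $\sigma>0$ and $q>9/2$. In general,

$$q=\frac{r(\eta+(1+s)^2)}{2s}-2(1+s),$$

which increases with $r$ and $\eta$. For $q>9/2$, $\sigma$ increases with $q$, and

$$9\,\partial_r\sigma\ge\frac{21(1+s)^2}{s}-27(1+s)>0 .$$

So $\sigma>0$ for all $r\ge1$ and $\eta\ge0$. The Schnakenberg model shows that the constant is sharp. ∎

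**Remark.** In the present notation, the Maxwell formula of [14] is $\varepsilon=-3\sigma^2/(16F)$. It holds the wavenumber fixed, and by (4.1) the true distance from the Turing bifurcation is larger by the factor $F/G$. Formulae (3.2) and (3.5) give $F/G\approx14.8$ for the Schnakenberg model. They give $12.2$ and $1.15$ at the left- and right-hand Brusselator points. The value $12.2$ offers an explanation of the mismatch with numerics reported in [14] at the left-hand point.

## 7. Discussion

Results 2–4 hold throughout the class (2.1), with no asymptotic assumption on the diffusion ratio and no genericity hypothesis. They locate every degenerate Turing bifurcation, and show that each one creates fronts and arbitrarily wide localised patterns in the full system. Result 5 proves, within the class itself, a break-up that had previously been attributed to genericity.

Result 5 has two limitations. First, it shows that the pair $(\varepsilon_M,\Gamma_\theta)$ varies with the phase, but not that $\varepsilon_M$ itself does. We have therefore not proved that the pinning interval has positive width. Second, the degenerate sets of the five named models have dimension at most one, so we have not excluded that they lie in $\mathcal E$. Results 1–4 and 6 do apply to those models without exception.

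Removing these two limitations, and deciding the temporal stability of the patterns, are natural next steps.

## Appendix A. Computation up to order 5

On $\mathcal D$ put $S=r+\tau=(8q^2-30q)/27$. The symbols are even in each argument, and the values needed are

$$n_2(0,0)=0,\quad n_2(1,0)=-1,\quad n_2(0,2)=-4,\quad n_2(1,1)=q,\quad n_2(1,2)=4q+3,$$

$$n_2(2,2)=16q+24,\quad n_2(1,3)=9q+8,\quad n_2(2,3)=36q+59,$$

$$n_3(1,0,0)=0,\quad n_3(1,1,0)=\tfrac r3,\quad n_3(1,0,2)=\tfrac{4r}3,\quad n_3(1,1,1)=S,$$

$$n_3(1,1,2)=4S-r,\quad n_3(1,1,3)=9S-\tfrac{8r}3,\quad n_3(1,2,2)=16S-8r .$$

Expand the periodic solution as

$$z=2A\cos x+A^2(z_0+2z_2\cos2x)+2A^3z_3\cos3x+A^4(y_0+2y_2\cos2x+2y_4\cos4x)+\cdots .$$

**Orders 2 and 3.** At second order, $z_0=-2q$ and $z_2=-q/9$. At third order, $64z_3+2(4q+3)z_2+S=0$, so $z_3=q(q+3)/108$.

**Order 4.** The modes $0$ and $2$ give

$$y_0+2(16q+24)z_2^2+2rz_0+6(4S-r)z_2=0,$$

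$$9y_2-8z_0z_2+2(9q+8)z_3+rz_0+6(4S-r)z_2=0 .$$

Hence

$$y_0=\frac{32q^3-288q^2}{81}+\frac{10rq}3,\qquad y_2=\frac{101q^3-297q^2-72q}{1458}+\frac{4rq}{27}.$$

**Order 5.** The mode $1$ gives

$$F=-2y_0+2(4q+3)y_2+2(36q+59)z_2z_3+(27S-8r)z_3+6(16S-8r)z_2^2+8rz_0z_2 .$$

After substituting for $S$, the terms containing $r$ sum to $r(62q^2-162q)/27$. The others sum to $(220q^4-904q^3+1044q^2-72q)/243$. This is (3.2).
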